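\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Face numbers and kinematic formulas\\for random ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\D}{{\rm d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{{\rm sgn}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
A ReLU network with $N$ neurons divides its input space $\R^d$ into convex polyhedral regions. For random networks with sign-invariant distribution, we show that the expected number of regions is at most $\sum_{j\le d}\binom Nj$, whatever the depth. If the distribution has a density, we determine all expected face numbers exactly; they depend only on the architecture. For networks without biases we obtain a kinematic formula. For Gaussian networks whose depth is of smaller order than their width, we prove that the number of regions, divided by $N^d/d!$, converges to one.
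\end{abstract}

\section{Introduction}\label{sec1}

A neural network with the activation function $t^+=\max\{t,0\}$, or ReLU network, computes a piecewise affine function, and the number of pieces is a standard measure of its expressive power. This leads to a question of stochastic geometry: into how many pieces does a random network cut its input space?

To make the question precise, consider an acyclic directed graph with $d$ input nodes, which have no incoming edges, and a set $\cN$ of $N$ further nodes, the {\em neurons}. The edges carry weights and the neurons carry biases; together they form the parameter vector $\theta$. For $v\in\cN$ and $x\in\R^d$, define recursively
\begin{equation}\label{1.1}
h_v(x)=b_v+\sum_{i\to v}w_{vi}x_i+\sum_{u\to v}w_{vu}h_u(x)^+,
\end{equation}
where $i$ runs through input nodes and $u$ through neurons. The nonempty level sets of the map $x\mapsto(\sgn h_v(x))_{v\in\cN}$ are relatively open convex polyhedra, the {\em cells}. We write $f_k$ for the number of $k$-dimensional cells and call the $d$-dimensional ones {\em regions}. The network is {\em fully connected}, with depth $L$ and widths $n_1,\dots,n_L$, if $\cN$ consists of layers $\cN_1,\dots,\cN_L$ of these sizes and the edges are all those from the inputs to $\cN_1$ and from $\cN_\ell$ to $\cN_{\ell+1}$.

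The largest possible value of $f_d$ grows exponentially with the depth; see \cite{MPCB14, STR18}. Hanin and Rolnick \cite{HR19a, HR19b} discovered that random networks behave differently. Assuming bounds on the densities of the biases and on the moments of the gradients, they proved that the expected number of regions meeting a sufficiently large cube is at most $(TN)^d/d!$ times the volume of the cube, where $T$ depends on the assumed bounds. Their experiments, on lines and planes, suggested much more, namely that
\begin{equation}\label{1.2}
f_d\approx N^d/d!,\qquad\mbox{regardless of the depth}.
\end{equation}
A bound per unit volume does not control the total number of regions, and it gives no lower estimate. Related upper bounds for other activation functions are in \cite{GEU24, TM21}. For $d=1$ and Gaussian parameters, (\ref{1.2}) was obtained for the expectation, in the limit of infinite widths, in \cite{KJK25}. To our knowledge, it has remained open to determine $\bE f_d$ for deep networks of finite width, and to prove (\ref{1.2}) for $d\ge2$. We solve both problems here.

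Our tool is the averaging over subgroups by which Amelunxen and Lotz \cite{AL17} and Schneider \cite{Sch18} proved kinematic formulas for polyhedral cones. One treats each face separately and averages first over a subgroup that preserves the linear data of the face and moves only the inequalities defining it. For networks, the suitable group consists of sign changes, as in the treatment of random Schl\"afli cones in \cite[Sect.~5]{Sch18}. For $\varepsilon\in\{-1,1\}^\cN$, let $\varepsilon\theta$ arise from $\theta$ by the substitutions
$$ w_{vi}\mapsto\varepsilon_vw_{vi},\qquad w_{vu}\mapsto\varepsilon_v\varepsilon_uw_{vu},\qquad b_v\mapsto\varepsilon_vb_v.$$
A random $\theta$ is {\em sign-invariant} if every $\varepsilon\theta$ has the same distribution as $\theta$. This holds if the parameters are independent and symmetric, with arbitrary scales.

\begin{theorem}\label{T1.1}
If $\theta$ is sign-invariant, then for every graph and for $k=0,\dots,d$,
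$$ \bE f_k\le\sum_{j=d-k}^d\binom j{d-k}\binom Nj.$$
In particular, $\bE f_d\le\sum_{j=0}^d\binom Nj$.
\end{theorem}

The right side is the face number of $N$ hyperplanes in general position. Thus, on average, no architecture produces more regions than a single layer with the same number of neurons. No independence, density or moment assumption is needed.

The exact value is given by a percolation formula. For $A,I\subseteq\cN$, we say that $I$ is {\em linked through} $A$ if there are $|I|$ vertex-disjoint directed paths from input nodes to $I$ whose inner vertices belong to $A$. Throughout, $\bA$ denotes a uniform random subset of $\cN$, independent of $\theta$. We put
$$ q(m,r):=2^{-m}\sum_{i\ge r}\binom mi.$$

\begin{theorem}\label{T1.2}
If $\theta$ is sign-invariant and has a Lebesgue density, then
$$ \bE f_k=\sum_{j=d-k}^d\binom j{d-k}M_j,\qquad M_j:=\sum_{|I|=j}\bP\{I\mbox{ is linked through }\bA\}.$$
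For a fully connected network and $j\le d$,
\begin{equation}\label{1.3}
M_j=\sum_{i_1+\dots+i_L=j}\;\prod_{\ell=1}^L\binom{n_\ell}{i_\ell}\,q(n_\ell-i_\ell,\,i_{\ell+1}+\dots+i_L).
\end{equation}
\end{theorem}

For example, if $d=1$, then $\bE f_1=1+\sum_\ell n_\ell\prod_{m<\ell}(1-2^{-n_m})$. If each neuron is joined to all inputs, then every set of at most $d$ neurons is linked, so Theorem \ref{T1.1} is sharp. For fully connected networks with fixed $d$ and equal widths $n\to\infty$, we shall deduce that
\begin{equation}\label{1.4}
\bE f_d\sim N^d/d!\quad\Longleftrightarrow\quad L\,n^{d-1}2^{-n}\to0.
\end{equation}

In practice, the biases are often initialized at zero. The regions are then cones, and we can also describe their intersections with a fixed cone. The result involves the conic intrinsic volumes $V_k$ and curvature measures $\Phi_k$ (see Section \ref{sec2}). Put $K_{-1}:=0$ and
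$$ K_j:=\sum_{m=1}^Lp_m\sum_{i_1+\dots+i_m=j}\binom{n_m-1}{i_m}\prod_{\ell=1}^{m-1}\binom{n_\ell}{i_\ell}\,q(n_\ell-i_\ell,\,1+i_{\ell+1}+\dots+i_m),$$
where $p_m=2^{-n_m}$ for $m<L$ and $p_L=1$.

\begin{theorem}\label{T1.3}
Consider a fully connected network with zero biases, whose weights are sign-invariant and have a joint density. Then
\begin{equation}\label{1.5}
\bE f_d=2(K_0+\dots+K_{d-1}).
\end{equation}
Suppose also that $d\ge2$ and that the distribution of the weights is invariant under rotations of the input space. Let $C\subseteq\R^d$ be a polyhedral cone, $B$ a conic Borel set, and $k\in\{1,\dots,d\}$. Then, with $R$ running through the closures of the regions,
\begin{align}
\bE\sum_R\Phi_k(C\cap R,B)&=\sum_{j=0}^{d-k}(K_j+K_{j-1})\,\Phi_{k+j}(C,B),\label{1.6}\\
\bE\sum_R\one\{C\cap R\ne\{o\}\}&=2\sum_{m=1}^d(K_0+\dots+K_{m-1})\,V_m(C).\label{1.7}
\end{align}
\end{theorem}

For $L=1$ we have $K_j=\binom{n_1-1}j$. Then (\ref{1.5}) is Schl\"afli's formula, and (\ref{1.6}), (\ref{1.7}) correspond to \cite[Thms.~1.2, 1.3]{Sch18}.

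Since $f_d$ can be exponentially large, its expectation need not describe a typical network. Our last result establishes (\ref{1.2}) for the random variable itself, under the usual Gaussian scaling of the weights \cite{HZRS15}.

\begin{theorem}\label{T1.4}
Fix $d$, and consider fully connected networks with $L=L(n)$ layers of width $n$, where $L/n\to0$ as $n\to\infty$. Let the parameters be independent centered Gaussian variables, with variance $2/d$ for the weights of the first layer, $2/n$ for the other weights, and $\sigma^2>0$ for the biases. Then, with $N=nL$ and for $k=0,\dots,d$,
$$ \frac{f_k}{N^d/d!}\to\binom dk\quad\mbox{in mean, and hence in probability.}$$
\end{theorem}

We do not decide what happens to typical networks when the depth is comparable to the width or larger. Networks with shared weights and trained networks are in general not sign-invariant and are not covered.

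Sign changes have a long history in geometric probability; see Wendel \cite{Wen62}. For networks, Hanin and Nica \cite{HN20} used them to show that the Jacobian at one fixed input behaves as if the neurons were switched on and off independently. The point of our argument is that such a replacement is possible for whole cells, although their positions depend on all the parameters.

Section \ref{sec2} collects known facts, and Section \ref{sec3} describes the cells by means of linear networks. The averaging argument and the proofs of Theorems \ref{T1.1} and \ref{T1.2} are in Section \ref{sec4}. Theorems \ref{T1.3} and \ref{T1.4} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $\langle\cdot\,,\cdot\rangle$, $\|\cdot\|$ and $o$ for the scalar product, the norm and the origin of $\R^d$. The cells of a finite family of affine functions on $\R^d$ (constants are allowed) are the nonempty level sets of its sign vector. A subfamily is {\em independent} if its gradients are linearly independent. The family is {\em simple} if every subfamily with a common zero is independent. The following is classical (see \cite{Buc43, Zas75}); we include the short proof.

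\begin{lemma}\label{L2.1}
A family of $N$ affine functions on $\R^d$ has at most $\sum_{j=d-k}^d\binom j{d-k}\binom Nj$ cells of dimension $k$. If it is simple, the number of these cells is $\sum_I\binom{|I|}{d-k}$, where $I$ runs through the independent subfamilies.
\end{lemma}

\begin{proof}
The affine hull of a $k$-cell is the zero set of $d-k$ of the functions. The others cut it into at most $\sum_{i\le k}\binom{N-d+k}i$ cells of dimension $k$. Multiplication by $\binom N{d-k}$ gives the bound.

Let the family be simple, and let $E_I$ be the common zero set of $I$. The $k$-cells are the cells on which exactly $d-k$ functions vanish. If $|Z|=d-k$, the union of the cells on which exactly the functions of $Z$ vanish has the indicator function $\sum_{I\supseteq Z}(-1)^{|I\setminus Z|}\one_{E_I}$. Apply the additive Euler characteristic, which has the value $(-1)^j$ on relatively open $j$-dimensional convex polyhedra. It follows that the number of these cells is the number of independent $I\supseteq Z$. Now sum over $Z$.
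\end{proof}

We shall use Lindstr\"om's lemma \cite{Lin73}. In an acyclic directed graph with weighted edges, let $a_{vi}$ be the sum, over the paths from $i$ to $v$, of the products of the edge weights. For vertex sets $I,J$ of equal size, $\det(a_{vi})_{v\in I,i\in J}$ is the signed sum of the weight products of all systems of $|I|$ vertex-disjoint paths from $J$ to $I$.

Let $C\subseteq\R^d$ be a polyhedral cone and $B$ a conic Borel set, that is, one invariant under positive dilatations. Then $\Phi_k(C,B)$ is the probability that the metric projection of a standard Gaussian vector to $C$ lies in $B$ and in the relative interior of a $k$-face of $C$. Further, $V_k(C)=\Phi_k(C,\R^d)$. Let $\nu$ be the Haar probability measure on ${\rm SO}_d$, $d\ge2$. For polyhedral cones $C,D$ and $k\ge1$,
\begin{equation}\label{2.1}
\int\Phi_k(C\cap\vartheta D,B)\,\nu(\D\vartheta)=\sum_{j=0}^{d-k}\Phi_{k+j}(C,B)V_{d-j}(D),
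\end{equation}
and if $D$ is not a subspace, then
\begin{equation}\label{2.2}
\nu\{\vartheta:C\cap\vartheta D\ne\{o\}\}=2\sum_{k\ge1\;{\rm odd}}\;\sum_{j=0}^{d-k}V_{k+j}(C)V_{d-j}(D).
\end{equation}
For almost all $\vartheta$ with $C\cap\vartheta D\ne\{o\}$, the relative interiors of $C$ and $\vartheta D$ meet. These facts are in \cite[Sect.~1 and 3]{Sch18}.

\section{Cells and linear networks}\label{sec3}

For $A\subseteq\cN$, we define the {\em linear network} with active set $A$ by
$$ h^A_v(x)=b_v+\sum_{i\to v}w_{vi}x_i+\sum_{u\to v,\;u\in A}w_{vu}h^A_u(x),\qquad v\in\cN.$$
Thus $h^A=(h^A_v)_{v\in\cN}$ is a family of $N$ affine functions. For $s\in\{-1,0,1\}^\cN$, put
$$ F_s=\{x:\sgn h(x)=s\},\qquad F^A_s=\{x:\sgn h^A(x)=s\},$$
and let $A(s)=\{v:s_v=1\}$ and $Z(s)=\{v:s_v=0\}$. We display the dependence on $\theta$ where necessary. Products such as $\varepsilon s$ are taken coordinatewise.

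\begin{lemma}\label{L3.1}
{\rm (a)} We have $F_s=F_s^{A(s)}$, and $h=h^{A(s)}$ on this set.

{\rm (b)} The set $F_s^A$, and the values of $h^A$ on it, do not depend on $A\cap Z(s)$.

{\rm (c)} Replacing $\theta$ by $\varepsilon\theta$ changes $h^A_v$ into $\varepsilon_vh^A_v$. Hence $F^A_{\varepsilon s}(\varepsilon\theta)=F^A_s(\theta)$.
\end{lemma}

\begin{proof}
Use induction along an ordering of the neurons compatible with the edges. For (a), let $x$ lie in one of the two sets. If $h_u(x)=h_u^{A(s)}(x)$ for all $u$ preceding $v$, then these numbers have the signs $s_u$, so both recursions give the same value at $v$. For (b), a neuron with value zero contributes nothing, whether or not it is active. For (c), note that $(\varepsilon_v\varepsilon_uw_{vu})(\varepsilon_uh^A_u)=\varepsilon_vw_{vu}h^A_u$.
\end{proof}

The analogue of (c) for the network (\ref{1.1}) is false: a sign change can alter the tessellation completely. For this reason we shall average cell by cell.

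\begin{lemma}\label{L3.2}
Suppose that the weights have a joint density. Almost surely, for all $A,I\subseteq\cN$, the family $(h^A_v)_{v\in I}$ is independent if and only if $I$ is linked through $A$. If $\theta$ has a density, then almost surely all families $h^A$ are simple.
\end{lemma}

\begin{proof}
Delete the edges leaving the neurons outside $A$. Then $\partial h^A_v/\partial x_i$ is the path sum $a_{vi}$ of Lindstr\"om's lemma. Different systems of disjoint paths have different edge sets and hence give different monomials. So some $|I|\times|I|$ minor of $(a_{vi})_{v\in I,\,i\le d}$ is a nonzero polynomial in the weights if and only if $I$ is linked through $A$. This gives the first assertion.

For fixed weights, the map $(b_v)\mapsto(h^A_v(o))$ is linear and triangular with unit diagonal. If the gradients of a subfamily satisfy a nontrivial linear relation, a common zero forces the same relation among the constant terms. This holds only for a null set of biases.
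\end{proof}

Suppose that all families $h^A$ are simple. By Lemma \ref{L3.1}(a), a nonempty $F_s$ then has dimension $d-|Z(s)|$. In particular, a common zero of $d$ of the functions $h_v$ is a $0$-cell, or {\em vertex}, and no further $h_v$ vanishes there. If $Z(s)=\{u\}$, then near each of its points $F_s$ separates two regions. On these, $h$ coincides with $h^{A(s)}$ and with $h^{A(s)\cup\{u\}}$, respectively.

\section{Mean value formulas}\label{sec4}

We state the averaging argument in a form that will also serve in Section \ref{sec6}. For $Z\subseteq\cN$, let $S_Z$ be the set of all $s$ with $Z(s)=Z$.

\begin{theorem}\label{T4.1}
Let $\theta$ be sign-invariant and let $Z\subseteq\cN$. Let $\psi(\theta,A,s)\ge0$ be a measurable function, defined for $A\subseteq\cN\setminus Z$ and $s\in S_Z$, such that $\psi(\varepsilon\theta,A,\varepsilon s)=\psi(\theta,A,s)$ for all $\varepsilon$. Then
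$$ \bE\sum_{s\in S_Z}\psi(\theta,A(s),s)=\bE\sum_{s\in S_Z}\psi(\theta,\bA\setminus Z,s).$$
\end{theorem}

\begin{proof}
Let $G$ be the subgroup of all $\varepsilon$ with $\varepsilon_v=1$ for $v\in Z$. It acts simply transitively on $S_Z$. Fix $s\in S_Z$. For $\varepsilon\in G$,
$$ \bE\psi(\theta,A(s),s)=\bE\psi(\varepsilon\theta,A(s),s)=\bE\psi(\theta,A(s),\varepsilon s).$$
Averaging over $G$, we get
$$ \bE\psi(\theta,A(s),s)=2^{-|\cN\setminus Z|}\,\bE\sum_{s'\in S_Z}\psi(\theta,A(s),s').$$
As $s$ runs through $S_Z$, the set $A(s)$ runs once through the subsets of $\cN\setminus Z$. Summation over $s$ gives the assertion.
\end{proof}

Let $\varphi\ge0$ be a measurable function on relatively open polyhedra, with $\varphi(\emptyset)=0$. By Lemma \ref{L3.1}(c), we may take $\psi=\varphi(F^A_s)$. Summing over $Z$ and using parts (a) and (b) of that lemma, we obtain
\begin{equation}\label{4.1}
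\bE\sum_s\varphi(F_s)=\bE\sum_s\varphi(F^\bA_s).
\end{equation}
Thus the cells of the network have the same intensity measure as the cells of a random arrangement of at most $N$ hyperplanes.

\vspace{2mm}

\noindent{\em Proof of Theorems} \ref{T1.1} {\em and} \ref{T1.2}

\vspace{2mm}

By (\ref{4.1}), $\bE f_k$ is the expected number of $k$-cells of the family $h^\bA$. The first part of Lemma \ref{L2.1} gives Theorem \ref{T1.1}. The second part, together with Lemma \ref{L3.2}, gives the general formula of Theorem \ref{T1.2}.

Now let the network be fully connected, let $|I|=j\le d$, and put $i_\ell=|I\cap\cN_\ell|$. In a system of disjoint paths to $I$, those ending beyond layer $\ell$ cross this layer in distinct neurons outside $I$. Hence, if $I$ is linked through $A$, then
\begin{equation}\label{4.2}
|(A\cap\cN_\ell)\setminus I|\ge i_{\ell+1}+\dots+i_L\qquad\mbox{for }\ell=1,\dots,L.
\end{equation}
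Conversely, if (\ref{4.2}) holds, the paths can be built layer by layer, since there are at least $j$ inputs and consecutive layers are completely joined. For $A=\bA$, the conditions (\ref{4.2}) are independent and have the probabilities $q(n_\ell-i_\ell,i_{\ell+1}+\dots+i_L)$. This proves (\ref{1.3}). \hfill$\Box$

\vspace{2mm}

If $A$ has at least $j$ elements in each of the first $L-1$ layers, then (\ref{4.2}) holds for every $j$-set $I$. Therefore,
$$ \binom Nj\prod_{\ell<L}q(n_\ell,j)\le M_j\le\binom Nj.$$
Since $1-q(n,d)\sim n^{d-1}2^{-n}/(d-1)!$, the condition in (\ref{1.4}) is sufficient. It is also necessary. Indeed, the $d$-sets avoiding the first $\lfloor L/2\rfloor$ layers form a proportion of all $d$-sets that is bounded away from zero, and each of them is linked with probability at most $q(n,d)^{\lfloor L/2\rfloor}$.

We add a remark on the function $g=\sum_{v\in\cN_L}w_vh_v^+$ computed by a fully connected network, where $\theta$ is sign-invariant and $(\theta,w)$ has a density. On a region with active set $A$, the gradient of $g$ is a sum over the paths through $A$. Distinct sets $A$ that meet every layer give distinct polynomials in the weights, and hence almost surely distinct gradients. By Theorem \ref{T4.1} with $Z=\emptyset$, the expected number of the remaining regions is at most $\sum_\ell2^{-n_\ell}\sum_{j\le d}\binom Nj$. So this also bounds the expected difference between $f_d$ and the number of distinct affine pieces of $g$. In particular, the case $k=d$ of Theorem \ref{T1.4} carries over to the number of affine pieces.

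\section{Networks without biases}\label{sec5}

If the biases vanish, the functions $h^A_v$ are linear forms, and the families $h^A$ are in general not simple. We shall see that they become simple on a suitable affine hyperplane.

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T1.3}

\vspace{2mm}

Fix $A$. Let $m=m(A)$ be the first index with $A\cap\cN_m=\emptyset$, and put $m=L$ if there is none. The forms $h^A_v$ in the layers beyond $m$ vanish identically and can be ignored. Let $e$ be the first neuron of $\cN_m$. By Lemma \ref{L3.2}, $h^A_e\ne0$ almost surely.

Let $U_0$ be the space of all linear forms, and let $U_\ell$ be spanned by the $h^A_v$ with $v\in A\cap\cN_\ell$. Then $U_0\supseteq U_1\supseteq\dots\supseteq U_{m-1}\ni h^A_e$. We claim that, almost surely, the span of every dependent subfamily $J$ from the first $m$ layers contains $h^A_e$. Order the neurons by layers. Some $v\in J$, say in layer $\ell\le m$, has its form in the span $U$ of the preceding members of $J$. Fix the incoming weights of all neurons preceding $v$. Then $h^A_v$ is the image of the incoming weights of $v$ under a linear map onto $U_{\ell-1}$. Outside a null set, $h^A_v\in U$ therefore implies $U_{\ell-1}\subseteq U$. This proves the claim.

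Restrict the forms with $v\ne e$ to the hyperplane $\{h^A_e=1\}$. If a subfamily $J$ has a common zero there, its span does not contain $h^A_e$, so $J\cup\{e\}$ is independent by the claim. Independence of $J\cup\{e\}$ is equivalent to independence of the restrictions of $J$. Hence the restricted family is simple. By Lemma \ref{L2.1} and central symmetry, the number of $d$-cells of $h^A$ is twice the number of independent sets containing $e$.

Consider a set consisting of $e$ and $j\le d-1$ further neurons, $i_\ell$ of them in layer $\ell\le m$. By Lemma \ref{L3.2} and (\ref{4.2}), it is independent if and only if, for each $\ell<m$, at least $1+i_{\ell+1}+\dots+i_m$ neurons of $A\cap\cN_\ell$ lie outside it. These conditions imply $m(A)\ge m$, and given that they hold for $\bA$, the event $m(\bA)=m$ has probability $p_m$. So the expected number of independent $(j+1)$-sets containing $e$ is $K_j$. Now (\ref{4.1}) gives (\ref{1.5}).

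Let $d\ge2$, and put $u_j=\bE\sum_RV_{d-j}(R)$ for $j\le d-1$. The restriction of the network to a fixed $m$-dimensional subspace, $1\le m\le d$, satisfies the hypotheses for (\ref{1.5}) with $m$ inputs, and the numbers $K_j$ do not depend on the input dimension. For almost every such subspace, the regions of the restriction correspond bijectively to the cones $R$ that meet the subspace nontrivially. No $R$ is a subspace. Integrating over the subspace and using (\ref{2.2}), we find that
\begin{equation}\label{5.1}
u_{m-1}+u_{m-3}+\dots=K_0+\dots+K_{m-1},\qquad m=1,\dots,d.
\end{equation}
Hence $u_j=K_j+K_{j-1}$. Under rotation invariance, we may replace each $R$ by $\vartheta R$ on the left sides of (\ref{1.6}) and (\ref{1.7}) and integrate over $\vartheta$. Then (\ref{2.1}) gives (\ref{1.6}), while (\ref{2.2}) and (\ref{5.1}) give (\ref{1.7}). \hfill$\Box$

\section{A law of large numbers}\label{sec6}

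In this section we prove Theorem \ref{T1.4}. Theorem \ref{T1.1} already bounds the expectation, so only a lower bound in probability is needed. We first obtain it for a smoothed count of the vertices, then remove the smoothing, and finally pass from vertices to $k$-cells.

Multiplying all $h_v$ by a positive constant and rescaling $x$, we may assume that the weights of the first layer have variance $1$ and the biases have variance $1/L$. We assume $L\le n$. From now on, $C$ denotes constants that depend only on $d$ and may change from line to line.

For the linear network with active set $\bA$, write
$$ h^\bA_v(x)=\langle a_v,x\rangle+c_v,\qquad z_v=(a_v,c_v),\qquad\tilde z_v=(a_v,c_v/\sqrt{\beta_v}),$$
where $\beta_v=\ell/L$ for $v\in\cN_\ell$. Let $\tau_{vu}$ be the sum of the weight products of the paths from $u$ to $v$ with inner vertices in $\bA$; it is zero unless $v$ lies in a later layer than $u$. Then
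\begin{equation}\label{6.1}
h_v^{\bA\cup\{u\}}-h_v^{\bA\setminus\{u\}}=\tau_{vu}h^\bA_u.
\end{equation}
Given the parameters and the active neurons of the preceding layers, the vectors $z_v$, $v\in\cN_\ell$, are independent and centered Gaussian with a common covariance matrix $\Sigma_\ell$. With $\Delta(\beta)={\rm diag}(1,\dots,1,\beta)$, we have
$$ \Sigma_1=\Delta(1/L),\qquad\Sigma_{\ell+1}=\frac2n\sum_{v\in\bA\cap\cN_\ell}z_vz_v^\top+{\rm diag}(0,\dots,0,1/L).$$

\begin{lemma}\label{L6.1}
{\rm (a)} $\max_\ell\|\Sigma_\ell-\Delta(\ell/L)\|\to0$ in probability.

{\rm (b)} For $0<\kappa<1/2$ there is an event $\Omega$ of probability $1-O(n^{-3})$ on which $\|\tilde z_v\|\le n^\kappa$ and $|\tau_{vu}|\le n^{\kappa-1/2}$ for all $u,v$, and such that the joint law of any $d+1$ or fewer of the $\tilde z_v$, restricted to $\Omega$, has a density bounded by $n^{C\kappa}$.
\end{lemma}

\begin{proof}
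Fix $y=(y',y_0)\in\R^d\times\R$. The sequence $r_\ell=y^\top\Sigma_\ell y$ has the law of the solution of
$$ r_1=\|y'\|^2+y_0^2/L,\qquad r_{\ell+1}=Q_\ell r_\ell+y_0^2/L.$$
Here the $Q_\ell$ are independent copies of $Q=\frac2n\sum_{i=1}^n\zeta_ig_i^2$, with independent standard Gaussian variables $g_i$ and uniform $\zeta_i\in\{0,1\}$. We have $\bE Q=1$, ${\rm Var}\,Q=5/n$, and $\bE|Q-1|^p=O(n^{-p/2})$ for each $p\ge2$. Thus $r_\ell-y^\top\Delta(\ell/L)y$ is a centered martingale, and
$$ {\rm Var}\,r_{\ell+1}={\rm Var}\,r_\ell+(5/n)\,\bE r_\ell^2.$$
It follows that ${\rm Var}\,r_L=O(L/n)$. Doob's inequality and polarization give (a).

Call an event negligible if its probability is $O(n^{-p})$ for every $p$. The event $Q<1/2$ is negligible, and Taylor's formula gives $\bE\max\{Q,1/2\}^p=1+O(1/n)$ for each real $p$. By Markov's inequality with large $|p|$, a product of at most $n$ of the $Q_\ell$ lies in $[n^{-\kappa/2},n^{\kappa/2}]$ outside a negligible event.

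Let $\tilde\Sigma_\ell$ be the conditional covariance matrix of $\tilde z_v$, $v\in\cN_\ell$. For a unit vector $y$, the recursion shows that $y^\top\tilde\Sigma_\ell y$ is distributed as the convex combination
$$ \|y'\|^2Q_1\cdots Q_{\ell-1}+\frac{y_0^2}\ell\sum_{m=1}^\ell Q_m\cdots Q_{\ell-1}.$$
Apply this to the coordinate vectors and to a $(1/n)$-net of the unit sphere, of polynomial size. Outside a negligible event, all eigenvalues of all $\tilde\Sigma_\ell$ then lie in $[n^{-\kappa},n^\kappa]$. Similarly, if $v$ lies in a later layer than $u$, then $\tau_{vu}$ is conditionally centered Gaussian, with a variance distributed as $2/n$ times a product of at most $L$ copies of $Q$.

Let $\Omega$ be the event that the eigenvalue bounds and the asserted bounds on $\tilde z_v$ and $\tau_{vu}$ hold. By Gaussian tail estimates, its complement is negligible. When the eigenvalue bound holds for layer $\ell$, the conditional density of $\tilde z_v$, $v\in\cN_\ell$, is at most $n^{(d+1)\kappa/2}$. Successive integration, beginning with the last layer, gives the density bound.
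\end{proof}

We shall also use (b) for the active sets $(\bA\setminus Z)\cup B$, where $B\subseteq Z$ and $|Z|\le d$. Such a set has the law of $\bA$ conditioned on an event of probability at least $2^{-d}$, so the bounds change at most by the factor $2^d$.

The absolute value of a determinant is the product of the distances of its rows from the spans of the preceding rows. If it is at most $\gamma$, one of these distances is at most $\gamma^{1/d}$. Hence
\begin{equation}\label{6.2}
{\rm vol}\,\{(a_1,\dots,a_d):\|a_i\|\le n^\kappa,\ |\det(a_1,\dots,a_d)|\le\gamma\}\le Cn^{C\kappa}\gamma^{1/d}.
\end{equation}
For $\gamma<1$, the same bound holds for the remaining rows if one row is a fixed unit vector.

Now fix $0<\delta<1$, and put
$$ \cN'=\{v\in\cN:\beta_v\ge\delta\},\qquad\eta=n^{1/(4d)}/N.$$
Then $|\cN'|\ge(1-\delta)N$, $\eta\to0$ and $\eta N\to\infty$. For a $d$-set $I\subseteq\cN'$, let $X_I$ be the number of zeros of the map $h_I=(h_v)_{v\in I}:\R^d\to\R^d$. Define, for almost all $x$,
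$$ Y_I(x)=(2\eta)^{-d}\,|\det\nabla h_I(x)|\,\one\{h_I(x)\in[-\eta,\eta]^d\},\qquad Y(x)=\frac{d!}{N^d}\sum_IY_I(x).$$

\begin{lemma}\label{L6.2}
We have $\bE\big((1-\delta)^d-\int Y(x)\,\D x\big)^+\to0$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that the measures with mass $1/N$ at each $\beta_v$, $v\in\cN'$, converge weakly to a measure $\omega$ on $[\delta,1]$. Its total mass $|\omega|$ is at least $1-\delta$.

Fix $x$, and define $Y^A(x)$ like $Y(x)$, with $h^A$ in place of $h$. It is unchanged by sign changes. Apply Theorem \ref{T4.1} with $Z=\emptyset$ and $\psi=g(Y^A(x))\one\{x\in F^A_s\}$, for arbitrary measurable $g\ge0$. This shows that $Y(x)$ has the same law as
$$ Y^\bA(x)=\int|\det|\,\D\mu_n^{\otimes d},$$
where the measure $\mu_n$ on $\R^d$ has mass $1/(2\eta N)$ at $a_v$ for each $v\in\cN'$ with $|h^\bA_v(x)|\le\eta$. (Tuples with a repeated neuron contribute zero.)

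Let $p_\Sigma$ be the centered Gaussian density with covariance matrix $\Sigma$. We claim that $\mu_n$ converges weakly, in probability, to the measure $\mu_x$ with density
$$ a\mapsto\int p_{\Delta(\beta)}(a,-\langle a,x\rangle)\,\omega(\D\beta).$$
For a bounded continuous function $\varphi$ and $v\in\cN'\cap\cN_\ell$, put
$$ \xi_v=\frac{\varphi(a_v)}{2\eta N}\,\one\{|h^\bA_v(x)|\le\eta\}\,\one\{\|\Sigma_\ell-\Delta(\ell/L)\|\le\delta/2\}.$$
By Lemma \ref{L6.1}(a), $\int\varphi\,\D\mu_n=\sum_v\xi_v$ with probability tending to one. Where the last indicator is one, $h^\bA_v(x)$ has conditional variance at least $\delta/2$. Hence $\bE\xi_v^2=O(1/(\eta N^2))$. After subtraction of their conditional means given the preceding layers, the $\xi_v$ are orthogonal, so their sum has variance $O(1/(\eta N))\to0$. Where the last indicator is one, the conditional mean of $N\xi_v$ is
$$ \frac1{2\eta}\int_{-\eta}^\eta\int\varphi(a)\,p_{\Sigma_\ell}(a,y-\langle a,x\rangle)\,\D a\,\D y.$$
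This expression extends continuously to $\eta=0$ and is uniformly continuous in $(\Sigma_\ell,\eta)$ on the relevant compact set. Lemma \ref{L6.1}(a) now gives the claim.

Put $\rho(x)=\int|\det|\,\D\mu_x^{\otimes d}$. For fixed $a_1,\dots,a_d$, the substitution $c_i=-\langle a_i,x\rangle$ has the Jacobian $|\det(a_1,\dots,a_d)|$. Therefore $\int\rho(x)\,\D x=|\omega|^d\ge(1-\delta)^d$. The functional $\mu\mapsto\int|\det|\,\D\mu^{\otimes d}$ is weakly lower semicontinuous, so $\bE(\rho(x)-Y(x))^+\to0$ for each $x$. Integration over $x$, with the majorant $\rho$, completes the proof.
\end{proof}

\begin{lemma}\label{L6.3}
Uniformly in the $d$-sets $I\subseteq\cN'$, we have $\bE\big(\int Y_I(x)\,\D x-X_I\big)^+\to0$.
\end{lemma}

\begin{proof}
First fix $\theta$ such that all families $h^A$ are simple. Call a region {\em regular} if $h_I$ is injective on it. Call a $(d-1)$-cell a {\em fold} if the product of the values of $\det\nabla h_I$ on the two adjacent regions is at most zero. Let $t$ be uniform in $[-\eta,\eta]^d$. For $\lambda>0$, let $m(\lambda)$ be the number of regular regions $R$ with $\lambda t\in h_I(R)$. By a change of variables in each region, the mean of $m(1)$ over $t$ is $\int Y_I(x)\,\D x$.

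Almost every $t$ has nonzero coordinates, lies in none of the affine hulls of the sets $h_I(F)$ for $(d-1)$-cells $F$, and lies in none of the linear hulls of the sets $h_I(F)$ for cells $F$ of lower dimension. For such $t$, we show that
\begin{equation}\label{6.3}
m(1)\le X_I+2\,\#\{\mbox{folds }F:h_I(F)\cap(o,t]\ne\emptyset\}.
\end{equation}
For a regular region $R$, the set $\Lambda_R=\{\lambda>0:\lambda t\in h_I(R)\}$ is an open interval or empty. If its left endpoint is $0$, the closure of $R$ contains a zero $x$ of $h_I$. The signs on $R$ are then those of $t$ on $I$ and those of $h(x)$ outside $I$. So $x$ determines $R$, and $m(0+)\le X_I$.

If the left endpoint is $\lambda\in(0,1)$, then $\lambda t=h_I(x)$ for a boundary point $x$ of $R$. By the choice of $t$, the point $x$ lies in a $(d-1)$-cell $F$, and the line through $o$ and $t$ crosses the affine hull of $h_I(F)$ transversally. If $F$ is not a fold, then $R$ and the other adjacent region $R'$ are mapped to opposite sides of this hyperplane. Hence $\lambda$ is the right endpoint of $\Lambda_{R'}$. Since $R'$ and $\lambda$ determine $x$ and thus $R$, these pairs of endpoints cancel in $m(1)-m(0+)$. Each fold accounts for at most two left endpoints. This proves (\ref{6.3}).

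It remains to show that the expected number of folds counted in (\ref{6.3}) tends to zero. On such a fold exactly one $h_u$ vanishes, and $u\notin I$. Fix $u\notin I$, and apply Theorem \ref{T4.1} with $Z=\{u\}$ and
$$ \psi(\theta,A,s)=\one\{\det\nabla h^A_I\cdot\det\nabla h_I^{A\cup\{u\}}\le0\}\;\bP_t\{h^A_I(F^A_s)\cap(o,t]\ne\emptyset\}.$$
The required invariance follows from Lemma \ref{L3.1}(c) and the symmetry of the cube. For almost every $t$, at most one point of $\{h^A_u=0\}$ is mapped into $(o,t]$ by $h^A_I$. So the events belonging to different $s$ are almost surely disjoint. Therefore, the expected number of the folds in question on which $h_u$ vanishes is at most the probability that, for $A=\bA\setminus\{u\}$,
\begin{equation}\label{6.4}
\det\nabla h^A_I\cdot\det\nabla h_I^{A\cup\{u\}}\le0\quad\mbox{and}\quad{\rm dist}\big(o,h^A_I(\{h^A_u=0\})\big)\le\sqrt d\,\eta.
\end{equation}

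Use Lemma \ref{L6.1}(b) for this active set. By (\ref{6.1}), the two matrices in (\ref{6.4}) have the rows $a_v$ and $a_v+\tau_{vu}a_u$, $v\in I$. On $\Omega$, the first condition thus implies
$$ |\det(a_v)_{v\in I}|\le Cn^{C\kappa-1/2}.$$
For fixed $(a_v)_{v\in I}$ and $z_u$ with $a_u\ne o$, the set $h^A_I(\{h^A_u=0\})$ is the translate by $(c_v)_{v\in I}$ of a fixed flat of dimension at most $d-1$. So the second condition confines $(c_v/\sqrt{\beta_v})_{v\in I}$ to a slab of width at most $2\eta\sqrt{d/\delta}$. By the density bound and (\ref{6.2}), the probability of (\ref{6.4}) is at most
$$ C\delta^{-1/2}\,\eta\,n^{C\kappa-1/(2d)}+O(n^{-3}).$$
The sum over the at most $N\le n^2$ neurons $u$ is $O(n^{C\kappa-1/(4d)}+n^{-1})$. This tends to zero if $\kappa$ is small enough.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T1.4}

\vspace{2mm}

Almost surely $f_0\ge\sum_IX_I$. Since $\delta$ is arbitrary, Lemmas \ref{L6.2} and \ref{L6.3} give
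\begin{equation}\label{6.5}
\bE(1-d!\,f_0/N^d)^+\to0.
\end{equation}
As is customary for hyperplane arrangements, we now count cells by their lowest vertices. Fix a unit vector $y\in\R^d$. Let $x$ be a vertex, with sign vector $s$, and put $I=Z(s)$ and $A=A(s)$. Call the pair $(A,I)$, and also $x$, {\em good} if there is $\pi\in\{-1,1\}^I$ with the following property: for every $B\subseteq I$, the gradients of the $h_v^{A\cup B}$, $v\in I$, form a basis in which the coordinates of $y$ have the signs $\pi$.

Let $x$ be good, and let $J\subseteq I$ have $k$ elements. Let $s'$ agree with $\pi$ on $J$ and with $s$ elsewhere. By Lemma \ref{L3.1}, the functions $h_v^{A(s')}$, $v\in I$, are affine coordinates centered at $x$, and $F_{s'}$ is a $k$-cell with $x$ in its closure. By the choice of $\pi$, the point $x$ is the unique minimizer of $\langle y,\cdot\rangle$ on this closure. So different pairs $(x,J)$ give different cells, and $f_k$ is at least $\binom dk$ times the number of good vertices.

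Goodness of $(A,I)$ is preserved by sign changes, and $h^A_I$ almost surely has at most one zero. By Theorem \ref{T4.1} with $Z=I$, the expected number of vertices that are not good is at most
$$ \sum_{|I|=d}\bP\{(\bA\setminus I,I)\mbox{ is not good}\}.$$
With probability $1-O(n^{-3})$, the bounds of Lemma \ref{L6.1}(b) hold for all active sets $(\bA\setminus I)\cup B$, $B\subseteq I$. By (\ref{6.1}), the gradients for these sets then differ by at most $Cn^{2\kappa-1/2}$. By Cramer's rule, goodness can then fail only if $\det(a_v)_{v\in I}$, or one of the determinants obtained from it by replacing a row with $y$, has absolute value at most $Cn^{C\kappa-1/2}$. By the density bound and (\ref{6.2}), this has probability $O(n^{C\kappa-1/(2d)})$, uniformly in $I$. For small $\kappa$, the expected number of vertices that are not good is therefore $o(N^d)$.

Put $W=d!\,f_k/\big(\binom dkN^d\big)$. Together with (\ref{6.5}), we have shown that $\bE(1-W)^+\to0$. Theorem \ref{T1.1} gives $\limsup\bE W\le1$. Hence
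$$ \bE|W-1|=\bE W-1+2\,\bE(1-W)^+\to0,$$
as asserted. \hfill$\Box$

\end{document}
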